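# Intrinsic Hamiltonian actions of the Schrödinger–Virasoro group on Schrödinger operators in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roger and Unterberger showed that the linear action of the Schrödinger–Virasoro algebra on (1+1)-dimensional Schrödinger operators is a projection of a restricted coadjoint action on a larger space. Their method does not cover the affine action. We construct Poisson structures on spaces of Schrödinger operators themselves, with no auxiliary fields, for which both actions are Hamiltonian. The construction works in every space dimension, its momentum map is equivariant under the full group, and in the affine case it is symplectic. It applies to the Laurent potentials of Roger and Unterberger and to dense spaces of smooth potentials. It imposes three restrictions on the operators, and we prove that none of them can simply be dropped.

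## 1. Introduction

### 1.1 The two actions

Let $S^1=\mathbb R/2\pi\mathbb Z$. Fix $d\ge1$ and real numbers $\mathcal M\neq0$ and $\mu$, and put
$$\Delta_0=-2i\mathcal M\partial_t-\Delta_x\qquad\text{on } S^1\times\mathbb R^d .$$
A dot denotes $\partial_t$. When $d=1$ we write $r$ for $x$ and a prime for $\partial_r$.

The Schrödinger–Virasoro algebra $\mathfrak{sv}_d$ [H, RU1, UR] is spanned by
$$L_f=-f\partial_t-\tfrac12\dot f\,x\cdot\nabla+\tfrac{i\mathcal M}{4}\ddot f|x|^2-\mu\dot f,\qquad Y_g=-g\cdot\nabla+i\mathcal M\dot g\cdot x,\qquad M_h=i\mathcal Mh,$$
where $f,h\in C^\infty(S^1,\mathbb R)$ and $g\in C^\infty(S^1,\mathbb R^d)$. The nonzero brackets are
$$[L_f,L_k]=L_{\dot fk-f\dot k},\quad [L_f,Y_g]=Y_{\frac12\dot fg-f\dot g},\quad [L_f,M_h]=M_{-f\dot h},\quad [Y_g,Y_k]=M_{\dot g\cdot k-g\cdot\dot k}.$$
The $Y_g$ and $M_h$ span an ideal $\mathfrak h$ with $[[\mathfrak h,\mathfrak h],\mathfrak h]=0$. For $X=L_f+Y_g+M_h$ put
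$$\mathcal L^\nu_X=f\partial_t+(\tfrac12\dot fx+g)\cdot\nabla+\nu\dot f,$$
$$q_X=\tfrac12\mathcal M^2f^{(3)}|x|^2+2\mathcal M^2\ddot g\cdot x+2\mathcal M^2\dot h+2i\mathcal M(\mu-\tfrac d4)\ddot f .$$

Potentials are complex valued. If $\mu=d/4$, everything below also holds for real potentials. For a space $\mathcal V$ of potentials, let
$$\mathcal S^{aff}(\mathcal V)=\{\Delta_0+V:V\in\mathcal V\},\qquad \mathcal S^{lin}(\mathcal V)=\{a\Delta_0+V:a\in C^\infty(S^1,\mathbb R),\ V\in\mathcal V\}.$$
Let $\mathcal S^{lin}_\times(\mathcal V)$ be the open set where $a$ has no zero. The *affine* and *linear* actions are, respectively,
$$X\cdot V=-\mathcal L^1_XV-q_X,\qquad X\cdot(a,V)=\big(-\partial_t(fa),\ -\mathcal L^2_XV-aq_X\big).\tag{1}$$
For $d=1$ these are $d\sigma_\mu$ and $d\tilde\sigma_\mu$ of [RU2]. They integrate to actions of a group $SV_d$, recalled in §2. We write $\hat X$ for the vector field $p\mapsto X\cdot p$.

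Following [NST], a *Poisson structure* is a Poisson algebra $\mathcal F$ of smooth real functions with two properties. The differentials of its elements separate tangent vectors, and each $G\in\mathcal F$ has a smooth vector field $\xi_G$ with $\{F,G\}=dF(\xi_G)$. Our sign conventions give
$$[\xi_F,\xi_G]=-\xi_{\{F,G\}},\qquad[\hat X,\hat Z]=-\widehat{[X,Z]}.\tag{2}$$

An action is *Hamiltonian* if each $\hat X$ equals $\xi_{J_X}$ for some $J_X\in\mathcal F$. We can and do choose $J_X$ linear in $X$. The momentum map $J$ is *equivariant* if $J_{\operatorname{Ad}_\gamma X}(\gamma p)=J_X(p)$ for all $\gamma\in SV_d$. Differentiating this identity gives $\{J_X,J_Z\}=J_{[X,Z]}$.

Smoothness is meant in the sense of [KM]. Bounded multilinear maps are smooth. On Fréchet spaces this is the usual notion, and smooth maps are continuous.

### 1.2 Previous results

The best results I know are the following two, both for $d=1$.

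**Roger and Unterberger** [RU2, Theorem 6.1] work with potentials that are Laurent series in $r$. They construct a Lie algebra $\mathfrak g$ of pseudodifferential symbols and a subspace $\mathcal N\subset\mathfrak g^*$. Its coordinates are $a$, $V$ and two auxiliary fields $v(t)$, $V_0(t)$. The linear action is obtained by restricting a coadjoint action to $\mathcal N$ and forgetting $v$ and $V_0$. They note that the affine action is not Hamiltonian for this structure.

Their introduction summarizes this as the existence of a Poisson structure on $\mathcal S^{lin}$ for which the linear action is Hamiltonian. However, their bracket and Hamiltonians live on $\mathfrak g^*$. For example, their Hamiltonian $\mathcal M^2\iint r\dot hV_0$ for $M_h$ vanishes identically on $\mathcal N$, although $M_h$ acts nontrivially there.

**Unterberger** [U] treats the affine action for $\mu=1/4$ and potentials of degree at most two in $r$. He shows that it is Hamiltonian after parametrizing these operators by their invariants. As noted in [RU2, §1], that method does not extend to general potentials.

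Every linear action on a space $E$ is the projection of a Hamiltonian action on $E\times E^*$. We address the intrinsic question, in which the bracket and the Hamiltonians must depend on the Schrödinger operator alone.

### 1.3 New results

Let $\mathcal P$ be the space of polynomials in $x$ with coefficients in $C^\infty(S^1)$, and let $\mathcal P_n$ be those of degree at most $n$. We use three pairs $(\mathcal B,\mathcal W)$ of spaces, each with its usual topology.

- **(a)** $\mathcal B=\mathcal P$, and $\mathcal W$ is the Schwartz space of $S^1\times\mathbb R^d$.
- **(b)** $\mathcal B$ consists of the restrictions of smooth functions on $S^1\times\mathbb C^d$ that are entire in $x$, and $\mathcal W=C_c^\infty(S^1\times\mathbb R^d)$. There is no growth condition.
- **(c)** $d=1$, $\mathcal B=\mathcal P$, and $\mathcal W=r^{-1}C^\infty(S^1)[[r^{-1}]]$. Here $\int dr$ means the residue, and $\mathcal B\oplus\mathcal W$ is the Laurent class of [RU2].

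In cases (a) and (b), $\mathcal B$ is already dense in $C^\infty:=C^\infty(S^1\times\mathbb R^d)$. Put
$$\langle u,w\rangle=\operatorname{Re}\iint\bar u\,w\,dx\,dt,\qquad K=\partial_{x_1}(-\Delta_x)^{(1-d)/2}.$$
Thus $K=\partial_r$ for $d=1$, and in general $K$ is the Fourier multiplier $ik_1|k|^{1-d}$. On $\mathcal B\times\mathcal W$ define
$$\omega\big((B_1,w_1),(B_2,w_2)\big)=\langle B_1,w_2\rangle-\langle B_2,w_1\rangle+\langle Kw_1,w_2\rangle,\tag{3}$$
$$j_X(B,w)=-\big\langle\mathcal L^1_X(B+\tfrac12Kw)+q_X,\ w\big\rangle.\tag{4}$$

**Theorem 1 (main theorem).** *Let $d\ge1$ and $\mu\in\mathbb R$, and let $(\mathcal B,\mathcal W)$ be as in (a), (b) or (c).*

1. *The map $(B,w)\mapsto\Delta_0+B+Kw$ identifies $\mathcal B\times\mathcal W$ with an $SV_d$-invariant space $\mathcal S^{aff}(\mathcal B\oplus K\mathcal W)$. On it, $\omega$ is an invariant weak symplectic form. The affine action is Hamiltonian, with equivariant momentum map $J_X=j_X$.*

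2. *Every operator in $\mathcal S^{lin}_\times(\mathcal B\oplus\mathcal W)$ can be written uniquely as*
$$a(\Delta_0+B)+|a|^{2-d/2}w .$$
*The product of the bracket $\int\partial_t\big(\frac{\delta F}{\delta a}\big)\frac{\delta G}{\delta a}\,dt$ and the bracket of $\omega$ is an $SV_d$-invariant Poisson structure. The linear action is Hamiltonian, with equivariant momentum map*
$$J_X=\tfrac12\int fa^2\,dt+j_X(B,w).$$

For $d=1$, define the *mass* of $V=B+W\in\mathcal B\oplus\mathcal W$ by $m_0(V)=\int W\,dr$, a function of $t$. Part 1 then concerns exactly the potentials of zero mass. Part 2 has no mass condition.

The next theorem concerns arbitrary smooth potentials.

**Theorem 2.**

1. *On $\mathcal S^{aff}(C^\infty)$, the formula $\{F,G\}=\langle K\frac{\delta F}{\delta V},\frac{\delta G}{\delta V}\rangle$, for functions with a smooth $C_c^\infty$-valued gradient, defines an invariant Poisson structure. In cases (a) and (b), the inclusion of the space of Theorem 1(1) is a Poisson map.*

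2. *Let $d=1$. For every $X$ and every $R>0$ there is a function $J_X^R$ whose Hamiltonian vector field equals $X\cdot V$ on $\{|r|<R\}$, for all $V\in C^\infty$.*

3. *Take real potentials and $\mu=d/4$. Consider skew differential operators $\Pi_V$ of bounded order whose coefficients are smooth functions of $t$, $x$ and a finite jet of $V$. The only ones defining an invariant bracket are the constant multiples of $\partial_r$ if $d=1$, and $0$ if $d\ge2$.*

So our bracket is the only local invariant one for $d=1$, up to scale, and nonlocality is forced for $d\ge2$.

Theorem 1 restricts the potentials at spatial infinity, requires $a$ to have no zero, and imposes zero mass in the one-dimensional affine case. Dropping any one of these conditions makes it false, even if equivariance is not required.

**Theorem 3.** *In each of the following situations, there is no Poisson structure on $N$ for which the action is Hamiltonian.*

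1. *$N$ is a nonempty invariant open subset of $\mathcal S^{aff}(C^\infty)$ or of $\mathcal S^{lin}(C^\infty)$, with the usual Fréchet topology.*

2. *$N$ is an open neighbourhood of $0$ in $\mathcal S^{lin}(\mathcal B\oplus\mathcal W)$, and $\mathcal F$ is required to contain the coordinate functions $\int\varphi a\,dt$, for $\varphi\in C^\infty(S^1,\mathbb R)$.*

3. *$d=1$, $\mu=\frac14$, $N$ is an open neighbourhood of $\Delta_0+\mathcal M^2r^2$ in $\mathcal S^{aff}(\mathcal B\oplus\mathcal W)$, and $\mathcal F$ is required to contain the linear functions $\operatorname{Re}\int\varphi\,m_0\,dt$.*

In particular, the summary statement of [RU2] is false if it is read literally on the space of all smooth potentials. This does not contradict their Theorem 6.1.

**Credit for ingredients.** The Hamiltonian operator $\partial_r$ is Gardner's [G]. It is familiar, together with the zero-mass constraint, from the Kadomtsev–Petviashvili equation [RS, MST]. The function $\frac12\int fa^2$ is the classical Sugawara Hamiltonian. Obtaining a momentum map from an invariant one-form is standard. The proof of Theorem 3(1) uses the idea behind Birkhoff's theorem on the transitivity of translations [B].

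## 2. Preliminaries

### 2.1 The group

Let $\phi\in\operatorname{Diff}_+(S^1)$, $\alpha\in C^\infty(S^1,\mathbb R^d)$ and $\beta\in C^\infty(S^1,\mathbb R)$. For $\gamma=(\phi,\alpha,\beta)$ put
$$(T_\nu u)(t,x)=\dot\phi^{\,\nu}\,u\big(\phi(t),\dot\phi^{1/2}x+\alpha(t)\big),\qquad \pi_\nu(\gamma)=e^{i\mathcal MS}\,T_\nu,$$
where
$$S=-\frac{\ddot\phi}{4\dot\phi}|x|^2-\dot\phi^{-1/2}\dot\alpha\cdot x+\beta .$$
In case (c), negative powers of $\dot\phi^{1/2}r+\alpha$ are expanded in powers of $r^{-1}$.

By the chain rule, this $S$ is the general real function for which $\pi_{\mu+1}(\gamma)\Delta_0\pi_\mu(\gamma)^{-1}$ has no first-order term in $x$. Hence these transformations form a group $SV_d$. The same computation gives
$$\pi_{\mu+1}(\gamma)\Delta_0\pi_\mu(\gamma)^{-1}=\Delta_0+Q_\gamma,\qquad Q_\gamma=-\mathcal M^2(2\dot S+|\nabla S|^2)+2i\mathcal M(\mu-\tfrac d4)\frac{\ddot\phi}{\dot\phi}\in\mathcal P_2 .$$

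The affine action $D\mapsto\pi_{\mu+1}D\pi_\mu^{-1}$ and the linear action $D\mapsto\pi_{\mu+2}D\pi_\mu^{-1}$ are therefore
$$\gamma V=T_1V+Q_\gamma,\qquad\gamma(a,V)=\big(T_1a,\ T_2V+(T_1a)Q_\gamma\big).\tag{5}$$
Differentiating along $(\phi,\alpha,\beta)=(t-\varepsilon f,-\varepsilon g,\varepsilon h)$ gives (1).

In all three cases, $\mathcal B$ and $\mathcal W$ are stable under $T_\nu$, under $\mathcal L_X^\nu$, and under multiplication by smooth functions of $t$. Also $\mathcal P\subset\mathcal B$ and $\mathcal B\cap\mathcal W=0$.

### 2.2 Constant Poisson structures

The following lemma is standard; compare [NST, §2].

**Lemma 4.** *Let $(\cdot|\cdot):E\times E^\flat\to\mathbb R$ be a bounded nondegenerate pairing, and let $\Pi:E^\flat\to E$ be bounded and skew. On an open subset of $E$, consider the smooth functions $F$ for which $dF(e)=(e|\operatorname{grad}F)$, with $\operatorname{grad}F$ a smooth $E^\flat$-valued map. They form a Poisson structure, with $\xi_F=\Pi\operatorname{grad}F$.*

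*Proof.* Put $\{F,G\}=(\Pi\operatorname{grad}G|\operatorname{grad}F)$. Skew-symmetry and the Leibniz rule are clear, and the linear functions given by $E^\flat$ separate tangent vectors. By the symmetry of second derivatives, $\{F,G\}$ has the smooth gradient
$$d(\operatorname{grad}F)(\xi_G)-d(\operatorname{grad}G)(\xi_F).$$
Applying $\Pi$ gives $\xi_{\{F,G\}}=[\xi_G,\xi_F]$, which implies the Jacobi identity. ∎

A constant weak symplectic form $\omega$ is the case $E^\flat=E$, $(e|z)=\omega(z,e)$, $\Pi=\mathrm{id}$. Then $dF=\omega(\xi_F,\cdot)$.

### 2.3 The operator $K$

In cases (a) and (b), the multiplier $ik_1|k|^{1-d}$ is locally integrable, since it is homogeneous of degree $2-d>-d$. So $Kw$ is smooth, and it tends to zero with all its derivatives as $|x|\to\infty$. It is real if $w$ is real. All pairings below converge and are bounded multilinear expressions in their arguments.

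**Lemma 5.** *Let $w,w_1,w_2\in\mathcal W$ and $u\in\mathcal B+K\mathcal W$.*

1. *We have*
$$\langle T_1u,T_{d/2}w\rangle=\langle u,w\rangle,\qquad KT_{d/2}=T_1K,\qquad\langle Kw_1,w_2\rangle=-\langle Kw_2,w_1\rangle.$$
*Consequently $\langle\mathcal L_X^1u,w\rangle=-\langle u,\mathcal L_X^{d/2}w\rangle$ and $K\mathcal L_X^{d/2}=\mathcal L^1_XK$.*
2. *If $B\in\mathcal B$ and $B+Kw=0$, then $B=0$ and $w=0$.*
3. *The form $\omega$ is skew and nondegenerate.*

*Proof.* (1) The change of variables defining $T_\nu$ has Jacobian $\dot\phi^{1+d/2}$, which gives the first identity. In case (c), use instead $\operatorname{res}u(sr+\alpha)=s^{-1}\operatorname{res}u$.

The operator $K$ acts at fixed $t$, commutes with translations, and is homogeneous of order $2-d$. Moving it past the dilation by $\dot\phi^{1/2}$ therefore produces the factor $\dot\phi^{1-d/2}$. This is the second identity.

The third holds because the multiplier is purely imaginary. In case (c) it holds because derivatives have zero residue. The infinitesimal identities follow by differentiation.

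(2) In case (a), $B=-Kw$ is a polynomial tending to zero, so $B=0$. The multiplier is nonzero almost everywhere, so $w=0$. In case (c), $\partial_r$ maps $\mathcal W$ injectively into itself. In case (b) with $d=1$, the function $w'=-B$ is entire and compactly supported, so it vanishes and $w=0$.

It remains to treat (b) with $d\ge2$. Fix $t$. By the formula for the Riesz potential, $-B=c_d\,|x|^{-1}*\partial_{x_1}w$. For large $R$, this integral extends to a bounded holomorphic function on
$$\{x+iy:\ |x|>R,\ |y|<|x|/2\},$$
and the extension agrees there with the entire function $-B$. Cauchy's estimates give
$$|\Delta^dB(x+iy)|\le C(1+|x|)^{-2d}\qquad(|y|\le1).$$
Shifting the contour shows that the Fourier transform of $\Delta^dB$ is $O(e^{-|k|})$. This transform equals $\pm|k|^{d+1}\widehat{\partial_{x_1}w}$. Hence $\partial_{x_1}w$ is real analytic. It has compact support, so it vanishes. Thus $w=0$ and $B=0$.

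(3) Skew-symmetry follows from (1). Let $(B,w)$ lie in the kernel of $\omega$. In cases (a) and (b), pairing with all $(0,w_2)$ gives $B+Kw=0$, and (2) applies. In case (c), the term $\langle Kw_1,w_2\rangle$ vanishes identically, and the residue pairing of $\mathcal B$ with $\mathcal W$ is nondegenerate. ∎

## 3. Proof of Theorem 1

Let $SV_d$ act on $\mathcal B\times\mathcal W$ by
$$\gamma(B,w)=(T_1B+Q_\gamma,\ T_{d/2}w),\qquad\text{so that}\qquad\hat X(B,w)=\big(-\mathcal L^1_XB-q_X,\ -\mathcal L_X^{d/2}w\big).\tag{6}$$
By Lemma 5, the constant form $\omega$ is weakly symplectic and invariant.

**The Hamiltonians.** Lemma 5(1) gives
$$\langle\mathcal L_X^1K\,\delta w,w\rangle=-\langle K\delta w,\mathcal L_X^{d/2}w\rangle=\langle K\mathcal L_X^{d/2}w,\delta w\rangle=\langle\mathcal L_X^1Kw,\delta w\rangle .$$
Differentiating (4), we therefore obtain
$$dj_X(\delta B,\delta w)=\langle-\mathcal L_X^1B-q_X,\delta w\rangle+\langle\delta B,\mathcal L_X^{d/2}w\rangle-\langle K\mathcal L_X^{d/2}w,\delta w\rangle.\tag{7}$$
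By (3) and (6), the right side is $\omega\big(\hat X,(\delta B,\delta w)\big)$. Thus $j_X\in\mathcal F$ and $\xi_{j_X}=\hat X$.

**Equivariance.** The one-form
$$\theta_{(B,w)}(\delta B,\delta w)=\langle\delta B+\tfrac12K\delta w,\ w\rangle$$
is invariant under (6), by Lemma 5(1). Moreover $j_X=\theta(\hat X)$. Since $\gamma$ carries $\hat X$ to $\widehat{\operatorname{Ad}_\gamma X}$, we get $j_{\operatorname{Ad}_\gamma X}(\gamma p)=j_X(p)$.

**Part 1.** The map $(B,w)\mapsto B+Kw$ is injective by Lemma 5(2). It intertwines (6) with the affine action, because
$$T_1(B+Kw)+Q_\gamma=(T_1B+Q_\gamma)+KT_{d/2}w .$$
This proves part 1.

**Part 2.** The map $(a,B,w)\mapsto(a,\ aB+|a|^{2-d/2}w)$, defined for $a$ without zeros, is a diffeomorphism onto $\mathcal S_\times^{lin}(\mathcal B\oplus\mathcal W)$. Its inverse divides the two components of the potential by $a$ and by $|a|^{2-d/2}$. We have
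$$T_2\big(aB+|a|^{2-d/2}w\big)+(T_1a)Q_\gamma=(T_1a)(T_1B+Q_\gamma)+|T_1a|^{2-d/2}\,T_{d/2}w .$$
So in these coordinates the linear action (5) is the product of $a\mapsto T_1a$ and (6).

On the first factor, apply Lemma 4 with the $L^2$ pairing and $\Pi=-\partial_t$. This structure is invariant, since gradients transform by $T_0$ and $\partial_tT_0=T_1\partial_t$. The function $\frac12\int fa^2$ has Hamiltonian vector field $-\partial_t(fa)$, as (1) requires. It is equivariant, because $\operatorname{Ad}_\gamma$ replaces $f$ by $T_{-1}f$ and
$$\int(T_{-1}f)(T_1a)^2\,dt=\int fa^2\,dt .$$
Lemma 4, applied to the direct sum of the two factors, completes the proof. ∎

**Explicit formulas.** For $d=1$, $\mu=\frac14$ and a real potential $V=B+w'$, integration by parts in (4) gives
$$J_{M_h}=-2\mathcal M^2\iint\dot h\,w,\qquad J_{Y_g}=\iint\Big(gBw'+\tfrac12g\,w'^2-2\mathcal M^2\ddot g\,rw\Big),$$
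$$J_{L_f}=\iint\Big(\tfrac12f\dot ww'+\tfrac14\dot f\,r\,w'^2-\big(f\dot B+\tfrac12\dot frB'+\dot fB+\tfrac12\mathcal M^2f^{(3)}r^2\big)w\Big).$$

**Two variants.** In case (a), the same proof works with $\mathcal B=\mathcal P_n$ for any $n\ge2$. The phase spaces are then Fréchet manifolds. For complex potentials in case (a), it also works with $K=i(-\Delta_x)^{1-d/2}$. The structures are then invariant under $O(d)$ as well.

## 4. Proof of Theorem 2

**Part 1.** Apply Lemma 4 with $E=C^\infty$, $E^\flat=C_c^\infty$ and $\Pi=-K$. Gradients transform by $T_{d/2}$, so invariance is the identity $KT_{d/2}=T_1K$.

Let $F$ have gradient $\varphi$. The differential of its restriction to $\mathcal B\times\mathcal W$ is
$$\langle\delta B+K\delta w,\varphi\rangle=\omega\big((0,-\varphi),(\delta B,\delta w)\big).$$
So the restriction has Hamiltonian vector field $(0,-\varphi)$. Since $\omega((0,-\varphi),(0,-\psi))=\langle K\varphi,\psi\rangle$, restriction preserves brackets.

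**Part 2.** Choose a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-R,R]$, and put
$$AV=\chi\int_{-\infty}^r\chi V\,dr,\qquad J_X^R(V)=j_X(0,AV).$$
By (7), $dJ_X^R(\delta V)=\langle X\cdot((AV)'),\,A\,\delta V\rangle$. Hence
$$\frac{\delta J_X^R}{\delta V}=\chi\int_r^\infty\chi\;X\cdot\big((AV)'\big)\,dr .$$
This gradient has compact support and depends smoothly on $V$. On $\{|r|<R\}$ we have $(AV)'=V$. Applying $-\partial_r$ to the gradient therefore gives $X\cdot V$ there.

**Part 3.** Write $\Pi_V=\sum b_{k\lambda}\,\partial_t^k\partial_x^\lambda$, where $\lambda$ is a multi-index. Invariance means
$$\Pi_{\gamma V}T_{d/2}=T_1\Pi_V .\tag{8}$$
Constant translations in $t$ and $x$ show that $b_{k\lambda}$ depends only on the jet $z$ of $V$.

For $s>0$, take $\alpha=\beta=0$ and a diffeomorphism $\phi$ with $\phi(t)=s^2t$ near $t=0$. Near $t=0$ we then have $Q_\gamma=0$ and $\gamma V=s^2V(s^2t,sx)$. The jet $z_s$ of $\gamma V$ at the origin is linear in $z$ and is $O(s^2)$ as $s\to0$. Evaluating (8) at the origin gives
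$$b_{k\lambda}(z_s)=s^{\,n}\,b_{k\lambda}(z),\qquad n=2-d-2k-|\lambda|\le1 .$$

If $n=0$, letting $s\to0$ shows that $b_{k\lambda}$ is constant. If $n\ne0$, taking $z=0$ gives $b_{k\lambda}(0)=0$. Then $b_{k\lambda}(z)=s^{-n}O(s^2)\to0$, so $b_{k\lambda}=0$.

For $d=1$ this leaves the multiples of $\partial_r$. For $d=2$ it leaves multiplication by a real constant, which is skew only if it is zero. For $d\ge3$ it leaves nothing. ∎

## 5. Proof of Theorem 3

Throughout this section we assume that the action on $N$ is Hamiltonian, and we derive a contradiction.

### 5.1 All smooth potentials

Let $Z=Y_{e_1}$, where $e_1$ is the first basis vector of $\mathbb R^d$. Its flow fixes $a$ and translates the potential: $\tau_sV(t,x)=V(t,x-se_1)$. In the affine case, read $a=1$. Since
$$dJ_Z(\hat Z)=\{J_Z,J_Z\}=0,$$
the function $J_Z$ is invariant under $\tau_s$.

Let $(a,V_1),(a,V_2)\in N$. For each $n\ge1$ choose a smooth $U_n$ such that $U_n=V_1$ and $\tau_{3n}U_n=V_2$ on $\{|x|\le n\}$. This is possible because the two conditions prescribe $U_n$ on disjoint closed balls. Then $U_n\to V_1$ and $\tau_{3n}U_n\to V_2$ in $C^\infty$. By continuity,
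$$J_Z(a,V_1)=\lim J_Z(a,U_n)=\lim J_Z(a,\tau_{3n}U_n)=J_Z(a,V_2).$$

So $J_Z$ depends only on $a$. No $Y_g$ changes $a$, and hence $\{J_Z,J_{Y_g}\}=0$. By (2), the element $[Y_g,Z]=M_{\dot g_1}$ acts trivially on $N$. But it changes the potential by $-2\mathcal M^2a\ddot g_1$. This is nonzero for $g_1=\cos t$ and $a\not\equiv0$, and the open set $N$ contains a point with $a\not\equiv0$. Part 1 follows.

### 5.2 Linearization at a symmetric operator

Let $\mathcal D_\nu$ be the space of smooth functions on $S^1$ with the action $X\varphi=-(f\dot\varphi+\nu\dot f\varphi)$. The ideal $\mathfrak h$ acts trivially on it. In the enveloping algebra put
$$\Omega=\tfrac14\big(L_{\cos2t}^2+L_{\sin2t}^2-L_1^2\big),$$
where $L_1$ corresponds to the constant function $f=1$. From
$$(f\partial_t+\nu\dot f)^2=f^2\partial_t^2+(1+2\nu)f\dot f\partial_t+\nu f\ddot f+\nu^2\dot f^2$$
we obtain
$$\Omega=\nu(\nu-1)\quad\text{on }\mathcal D_\nu.\tag{9}$$

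Let $E$ be the model vector space of $N$, and let $\rho(X)$ be the linear part of $\hat X$. Let $p\in N$ have a stabilizer $\mathfrak s\subset\mathfrak{sv}_d$ that contains $L_1$, $L_{\cos2t}$ and $L_{\sin2t}$. Put
$$\ell_X=dJ_X(p),\qquad E_0=\operatorname{span}\rho(\mathfrak s)E .$$
Suppose that $\mathcal F$ contains functions $F_\varphi$, linear in a real $\varphi\in\mathcal D_\nu$, such that $dF_\varphi(\hat X)=-F_{X\varphi}$. Write $\eta_\varphi=\xi_{F_\varphi}$.

**Lemma 6.**

1. *For $Z_1,Z_2,Z_3\in\mathfrak s\cap\mathfrak h$, each $\ell_X$ vanishes on $\rho(Z_1)\rho(Z_2)\rho(Z_3)E_0$.*
2. *On $E_0$ we have $\ell_{L_f}\circ\rho(\Omega)=2\ell_{L_f}$.*
3. *For $Z\in\mathfrak s$ we have $\rho(Z)\eta_\varphi(p)=\eta_{Z\varphi}(p)$.*
4. *Suppose that $\eta_\varphi(p)=0$ for all $\varphi$. Then $R_\varphi=d\eta_\varphi(p)$ commutes with $\rho(\mathfrak s\cap\mathfrak h)$, and $\ell_X\circ R_\varphi=dF_{X\varphi}(p)$.*

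*Proof.* For $Z\in\mathfrak s$ put $C=\{J_X,J_Z\}-J_{[X,Z]}$. By (2), $\xi_C=0$. Hence $dC(\hat Z_1)=\{C,J_{Z_1}\}=0$ for every $Z_1$. Differentiating at $p$, with $Z_1\in\mathfrak s$, shows that $dC(p)$ vanishes on $E_0$. On the other hand, $C=dJ_X(\hat Z)-J_{[X,Z]}$ and $\hat Z(p)=0$. Therefore
$$\ell_X(\rho(Z)e)=\ell_{[X,Z]}(e)\qquad(Z\in\mathfrak s,\ e\in E_0).$$
Statement 1 follows because $[[[X,\mathfrak h],\mathfrak h],\mathfrak h]=0$. Statement 2 follows from (9), because the adjoint action of the $L_k$ on the $L_f$ is that of $\mathcal D_{-1}$.

Next, $\{J_X,F_\varphi\}=F_{X\varphi}$. Together with (2), this gives two identities on $N$:
$$\rho(X)\eta_\varphi-d\eta_\varphi(\hat X)=\eta_{X\varphi},\qquad dJ_X(\eta_\varphi)=F_{X\varphi}.$$
Evaluating the first at $p$ gives statement 3. Differentiating both at $p$, with $X\in\mathfrak s\cap\mathfrak h$ in the first, gives statement 4. ∎

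### 5.3 The zero operator

Take $p=0$, so that $\mathfrak s=\mathfrak{sv}_d$. Take $F_\varphi=\int\varphi a\,dt$ with $\varphi\in\mathcal D_0$. Integration by parts gives $dF_\varphi(\hat X)=-F_{X\varphi}$.

By Lemma 6(3), $\eta_\varphi(0)$ is annihilated by $\mathfrak h$. The $M_h$ force its $a$-component to vanish, and the $Y_g$ then force its potential to be independent of $x$. Such vectors form a copy of $\mathcal D_2$. Now $\Omega=2$ on $\mathcal D_2$ and $\Omega=0$ on $\mathcal D_0$. So Lemma 6(3) gives $\eta_\varphi(0)=0$.

We have $\rho(Y_{e_1})(a,V)=(0,-\partial_{x_1}V)$, and $\partial_{x_1}$ maps $\mathcal P$ onto itself. Hence $0\oplus\mathcal P\subset\rho(Y_{e_1})^3E_0$. By Lemma 6(1), each $\ell_X$ vanishes on $0\oplus\mathcal P$.

If $\int a\,dt=0$, then $(a,0)\in\rho(L_1)E\subset E_0$. Also $\rho(\Omega)(a,0)\in0\oplus\mathcal P_2$, since $\Omega=0$ on $\mathcal D_1$. Lemma 6(2) now gives $\ell_{L_f}(a,0)=0$. So there are numbers $c(f)$ with
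$$\ell_{L_f}(a,V)=c(f)\int a\,dt\qquad(V\in\mathcal P).$$

The vector $e=(1,0)$ is annihilated by all constant space translations. By Lemma 6(4), so is $R_\varphi e$, whose potential therefore lies in $\mathcal P_0$. Let $b(\varphi)$ be the integral of the $a$-component of $R_\varphi e$. Lemma 6(4) yields
$$c(f)\,b(\varphi)=-\int f\dot\varphi\,dt\qquad\text{for all }f,\varphi .$$
The bilinear form on the left has rank at most one, and the one on the right has infinite rank. Part 2 follows.

### 5.4 Nonzero mass

Now $d=1$, $\mu=\frac14$, $E=\mathcal B\oplus\mathcal W$ and $p=\Delta_0+\mathcal M^2r^2$. By (1), $\mathfrak s$ contains $L_f$ when $f^{(3)}+4\dot f=0$, and $Y_g$ when $\ddot g+g=0$. In particular it contains
$$L_1,\quad L_{\cos2t},\quad L_{\sin2t},\quad Y_{\cos t},\quad Y_{\sin t}.$$

For $V=B+W$ put $m_k(V)=\int r^kW\,dr$. In all three cases $\partial_rE=\ker m_0$, and $m_k(V')=-k\,m_{k-1}(V)$. Hence
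$$\partial_r^3E=\ker m_0\cap\ker m_1\cap\ker m_2 .$$
Integration by parts shows that $m_k$ intertwines $\rho(L_f)$ with the action of $L_f$ on $\mathcal D_{(1-k)/2}$. For $k=0,1,2$, the values of $\Omega$ on these modules are $-\frac14,\,0,\,\frac34$. With $P(z)=(z+\frac14)\,z\,(z-\frac34)$, it follows that
$$(\rho(\Omega)+\tfrac14)E\subset\partial_rE,\qquad P(\rho(\Omega))E\subset\partial_r^3E.\tag{10}$$

We have $\rho(Y_g)=-g\partial_r$ and
$$V'=\cos t\;\partial_r(V\cos t)+\sin t\;\partial_r(V\sin t).\tag{11}$$
Thus $\partial_rE\subset E_0$. Since also $\rho(\Omega)E\subset E_0$, the first inclusion in (10) gives $E_0=E$.

Applying (11) three times and using Lemma 6(1), we see that each $\ell_X$ vanishes on $\partial_r^3E$. By (10) and Lemma 6(2),
$$0=\ell_{L_f}\circ P(\rho(\Omega))=P(2)\,\ell_{L_f}.$$
As $P(2)\neq0$, we get $\ell_{L_f}=0$ for every $f$.

Finally take $F_\varphi=\operatorname{Re}\int\varphi\,m_0\,dt$ with $\varphi\in\mathcal D_{1/2}$. The mass transforms in $\mathcal D_{1/2}$, so $dF_\varphi(\hat X)=-F_{X\varphi}$. By Lemma 6(3), $\eta_\varphi(p)$ is annihilated by $\cos t\,\partial_r$ and $\sin t\,\partial_r$. It is therefore a function of $t$ alone, and such potentials form a copy of $\mathcal D_1$. Since $\Omega=0$ on $\mathcal D_1$ and $\Omega=-\frac14$ on $\mathcal D_{1/2}$, we conclude that $\eta_\varphi(p)=0$.

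Lemma 6(4) then gives $dF_{L_f\varphi}=\ell_{L_f}\circ R_\varphi=0$ for all $f$ and $\varphi$. This is false for $f=1$ and nonconstant $\varphi$, because the mass can be any smooth function of $t$. Part 3 follows. ∎

## 6. What remains open

Theorem 3(2) excludes neighbourhoods of the zero operator. We do not decide whether some operators whose coefficient $a$ has zeros can be included.

We also do not settle the question in [RU2] about bi-Hamiltonian systems. Theorem 2(3) does show that a second, independent structure on the real space $\mathcal S^{aff}(C^\infty)$ cannot be both local and invariant.

## References

- **[B]** G. D. Birkhoff, *Démonstration d'un théorème élémentaire sur les fonctions entières*, C. R. Acad. Sci. Paris 189 (1929), 473–475.
- **[G]** C. S. Gardner, *Korteweg–de Vries equation and generalizations. IV. The Korteweg–de Vries equation as a Hamiltonian system*, J. Math. Phys. 12 (1971), 1548–1551.
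- **[H]** M. Henkel, *Schrödinger invariance and strongly anisotropic critical systems*, J. Stat. Phys. 75 (1994), 1023–1061.
- **[KM]** A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.
- **[MST]** L. Molinet, J.-C. Saut and N. Tzvetkov, *Remarks on the mass constraint for KP type equations*, arXiv:math/0603303.
- **[NST]** K.-H. Neeb, H. Sahlmann and T. Thiemann, *Weak Poisson structures on infinite dimensional manifolds and hamiltonian actions*, arXiv:1402.6818.
- **[RS]** A. G. Reiman and M. A. Semenov-Tyan-Shanskii, *Hamiltonian structure of Kadomtsev–Petviashvili type equations*, J. Soviet Math. 31 (1985).
- **[RU1]** C. Roger and J. Unterberger, *The Schrödinger–Virasoro Lie group and algebra: representation theory and cohomological study*, Ann. Henri Poincaré 7 (2006), 1477–1529.
- **[RU2]** C. Roger and J. Unterberger, *A Hamiltonian action of the Schrödinger–Virasoro algebra on a space of periodic time-dependent Schrödinger operators in (1+1)-dimensions*, arXiv:0810.0902.
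- **[U]** J. Unterberger, *A classification of periodic time-dependent generalized harmonic oscillators using a Hamiltonian action of the Schrödinger–Virasoro group*, Confluentes Math. 2 (2010), 217–263.
- **[UR]** J. Unterberger and C. Roger, *The Schrödinger–Virasoro Algebra*, Springer, 2012.
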